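\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\Prism}{Prism}

\begin{document}

\title{The $\cd$-index of triangle-free polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among all $n$-dimensional convex polytopes having no
triangular $2$-face, the cube minimizes every coefficient of the
$\cd$-index. Equality in a single coefficient, other than that
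of~$\cv^{n}$, characterizes the cube. This is a common strengthening of
the theorem of Blind and Blind on face numbers of triangle-free polytopes
and the theorem of Billera, Ehrenborg and Readdy on the $\cd$-index of
zonotopes. The main step is an inequality for arbitrary polytopes: if two
facets are disjoint, then the $\cd$-index is at least the average of the
$\cd$-indices of the prisms over these facets. We also show that the toric
$h$-vector of the polar of a triangle-free polytope is bounded below by
the binomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In 1980 Kupitz conjectured that an $n$-dimensional convex polytope with no
triangular $2$-face has at least as many faces of each dimension as the
$n$-dimensional cube~$C_{n}$. Such polytopes are called
{\em triangle-free}. Ten years later Blind and Blind~\cite{Blind_Blind}
proved the conjecture, and showed that equality in any one dimension
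occurs only for the cube.

The face numbers are a small part of the enumerative data of a polytope.
The numbers of chains of faces are encoded, without linear redundancies,
by the $\cd$-index $\Psi(P)$ of Fine; see~\cite{Bayer_Klapper} and the
survey~\cite{Bayer_survey}. Stanley~\cite{Stanley_cd} proved that its
coefficients are nonnegative, and Billera and
Ehrenborg~\cite{Billera_Ehrenborg} proved that they are minimized by the
simplex. For zonotopes, which are triangle-free, Billera, Ehrenborg and
Readdy~\cite[Corollary~7.6]{BER} showed that the minimum is attained by the
cube. Their proof passes through the lattice of flats of the underlying
matroid, as does its refinement by Nyman and Swartz~\cite{Nyman_Swartz}.
Further inequalities for zonotopes are due to
Ehrenborg~\cite{Ehrenborg_zonotopes}.

These results leave open whether the cube is extremal for the finer flag
invariants of {\em all} triangle-free polytopes. As we recall it, this
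problem goes back to Meisinger's thesis~\cite{Meisinger}, in the setting
of the toric $g$-vector; see also~\cite{Ehrenborg_zonotopes}. The
coefficients of the $\cd$-index are signed sums of flag numbers, so lower
bounds for face numbers or flag numbers do not bound them. In this paper
we solve the problem for the $\cd$-index.

\begin{theorem}
\label{theorem_main}
Let $P$ be a triangle-free $n$-dimensional polytope. Then
$\Psi(P) \geq \Psi(C_{n})$ holds coefficientwise. If $P$ is not
combinatorially equivalent to the cube, then the inequality is strict at
every $\cd$-monomial of degree $n$ other than~$\cv^{n}$.
\end{theorem}

The key step is Theorem~\ref{theorem_disjoint}. It implies that any
polytope $P$ with two disjoint facets $F$ and $F'$ satisfies
\begin{equation}
\label{equation_average}
\Psi(P) \geq
\frac{1}{2} \cdot \bigl( \Psi(\Prism(F)) + \Psi(\Prism(F')) \bigr) .
\end{equation}
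This should be compared with the inequality $\Psi(P) \geq \Psi(\Pyr(F))$
of Billera and Ehrenborg, which involves one facet. To
prove~\eqref{equation_average} we sweep a hyperplane from $F'$ to $F$ and
estimate the two ends of the sweep separately.

Three of our tools are known. The sweep is due to Lee~\cite{Lee}, and is
dual to Stanley's shelling argument~\cite{Stanley_cd}. The expansion along
a facet is a polytopal instance of the decompositions of
Billera--Ehrenborg~\cite{Billera_Ehrenborg} and
Ehrenborg--Karu~\cite{Ehrenborg_Karu}. The existence of disjoint facets in
a triangle-free polytope is the central observation of Blind and
Blind~\cite{Blind_Blind}. We include short proofs of all three in the form
that we need.

Section~\ref{section_preliminaries} fixes notation. In
Section~\ref{section_caps} we attach a nonnegative $\cd$-polynomial to each
set of vertices that is cut off by a hyperplane, and in
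Section~\ref{section_facet} we compute it for the vertex set of a facet.
Inequality~\eqref{equation_average} is proved in
Section~\ref{section_disjoint} and Theorem~\ref{theorem_main} in
Section~\ref{section_triangle_free}. Section~\ref{section_toric} treats the
toric $h$-vector of the polar polytope. We do not settle the problem for
the toric $g$-vector, and we explain the obstacle in
Section~\ref{section_concluding}.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{Polytopes}

We write $V(P)$ for the vertex set of a polytope $P$ and order its faces by
inclusion. For faces $K < L$ the {\em quotient} $L/K$ is a polytope of
dimension $\dim L - \dim K - 1$ whose face lattice is the interval $[K,L]$.
Thus $P/\emptyset = P$, and $P/v$ is the vertex figure at the vertex~$v$.
We realize $P/v$ as the intersection of $P$ with a hyperplane separating
$v$ from the other vertices. By a cube we mean a polytope combinatorially
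equivalent to some~$C_{n}$.

We use the following standard facts; see~\cite{Ziegler}, and for the last
one~\cite[Exercise~0.1]{Ziegler}.
\begin{itemize}
\item[(P1)]
If an affine function does not decrease along any edge leaving a
vertex~$v$, then it attains its minimum at $v$. If it increases along all
of these edges, then $v$ is the only minimizer.
\item[(P2)]
The vertices lying in an open half-space induce a connected subgraph of the
graph of the polytope.
\item[(P3)]
A simple polytope of dimension at least $3$ is a simplex if all its facets
are simplices, and is a cube if all its facets are cubes.
\end{itemize}

\subsection{The $\cd$-index}

Let $\av$ and $\bv$ be noncommuting variables and set
$\cv = \av+\bv$, $\dv = \av\bv+\bv\av$ and $\ev = \av-\bv$. Then
\begin{equation}
\label{equation_letters}
\av = \ev + \bv, \qquad
\cv = \ev + 2\bv, \qquad
\dv = \cv\bv + \bv\ev .
\end{equation}
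Let $P$ be a polytope of dimension $n \geq 0$. Give a chain of nonempty
proper faces the weight $u_{0} u_{1} \cdots u_{n-1}$, where $u_{i} = \bv$
if the chain contains a face of dimension~$i$ and $u_{i} = \ev$ otherwise.
The sum of the weights of all such chains, including the empty chain, is
denoted by $\Psi(P)$. It is a polynomial in $\cv$ and
$\dv$~\cite{Bayer_Klapper}, called the {\em $\cd$-index}. For instance, a
point, a segment and a $p$-gon have $\cd$-index $1$, $\cv$ and
$\cv^{2} + (p-2)\dv$. Inequalities between $\cd$-polynomials always refer
to the coefficients of the $\cd$-monomials.

For a nonempty face $L$ of $P$ define
$$
w_{P}(L) =
\begin{cases}
\ev^{\dim L} \cdot \bv \cdot \Psi(P/L) & \text{if } L \neq P, \\
\ev^{n} & \text{if } L = P.
\end{cases}
$$
Sorting the chains by their smallest element yields
\begin{equation}
\label{equation_first_face}
\Psi(P) = \sum_{\emptyset < L \leq P} w_{P}(L) .
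\end{equation}
When $\dim L \geq 1$ we define $w'_{P}(L)$ by
$w_{P}(L) = \ev \cdot w'_{P}(L)$. For $\emptyset < K < L$ we have
\begin{equation}
\label{equation_quotient_weight}
w'_{P}(L) = \ev^{\dim K} \cdot w_{P/K}(L/K) .
\end{equation}

\subsection{Pyramids}

Apply~\eqref{equation_first_face} to the pyramid over a polytope $M$. The
apex contributes $\bv \cdot \Psi(M)$ and the other faces containing the
apex contribute $\ev \cdot \Psi(M)$. Adding the contributions of the base
and of its faces, we obtain
\begin{equation}
\label{equation_pyramid_recursion}
\Psi(\Pyr(M)) =
\av \cdot \Psi(M) + \ev^{\dim M} \bv
+ \sum_{\emptyset < K < M} \ev^{\dim K} \bv \cdot \Psi(\Pyr(M/K)) .
\end{equation}

Let $\Gamma$ be the derivation on $\cd$-polynomials given by
$\Gamma(\cv) = \dv$ and $\Gamma(\dv) = \dv\cv$. Note that $\Gamma$
preserves coefficientwise inequalities.

\begin{proposition}[Ehrenborg--Readdy]
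\label{proposition_pyramid}
For every polytope $M$ we have
$$ \Psi(\Pyr(M)) = \cv \cdot \Psi(M) + \Gamma(\Psi(M)) . $$
\end{proposition}

In~\cite{Ehrenborg_Readdy} the formula appears with all words reversed.
The two versions are equivalent, since polarity reverses the $\cd$-index
and commutes with taking pyramids.

\section{The $\cd$-index of a cap}
\label{section_caps}

Let $P$ be a polytope of dimension $n \geq 1$, and let $H$ be a hyperplane
that meets $P$ and contains no vertex. We call the set $U$ of vertices on
one side of $H$ a {\em cap}, and the $(n-1)$-dimensional polytope
$S_{U} = P \cap H$ its {\em section}. A face {\em crosses} $U$ if it has
vertices both in $U$ and outside $U$. The nonempty faces of $S_{U}$ are the
intersections $L \cap H$ where $L$ crosses~$U$. Every face containing a
crossing face is again crossing. Hence $w_{S_{U}}(L \cap H) = w'_{P}(L)$
and
\begin{equation}
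\label{equation_section}
\Psi(S_{U}) = \sum_{L \text{ crosses } U} w'_{P}(L) .
\end{equation}

\begin{definition}
The {\em $\cd$-index of the cap} $U$ is
$$
\Lambda(P,U) =
\sum_{\emptyset \neq V(L) \subseteq U} w_{P}(L)
\; - \; \bv \cdot \Psi(S_{U}) .
$$
\end{definition}

This expression depends only on the face lattice of $P$ and the set $U$. In
particular, it is unchanged by projective transformations. The section of
the cap $\{v\}$ is the vertex figure $P/v$, so
$\Lambda(P,\{v\}) = 0$.

\begin{lemma}
\label{lemma_cut}
For every cap $U$ of $P$ we have
$$
\Psi(P) = \Lambda(P,U) + \cv \cdot \Psi(S_{U}) + \Lambda(P,V(P) - U) .
$$
\end{lemma}
\begin{proof}
In~\eqref{equation_first_face} the faces on the two sides of the hyperplane
contribute $\Lambda(P,U) + \bv \Psi(S_{U})$ and
$\Lambda(P,V(P)-U) + \bv \Psi(S_{U})$. By~\eqref{equation_section} the
crossing faces contribute $\ev \Psi(S_{U})$. Now use $\cv = \ev + 2\bv$.
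\end{proof}

Call an affine function $f$ {\em generic} if it takes distinct values at
the vertices of~$P$. Let $v$ be a vertex at which $f$ is neither minimal nor
maximal. The edges along which $f$ increases from $v$ form a cap $U_{v}$ of
the vertex figure $P/v$, cut off by the hyperplane $f = f(v)$. Its section
$R_{v}$ is a polytope of dimension $n-2$. The next lemma is Lee's sweeping
recursion~\cite{Lee}, written in terms of caps.

\begin{lemma}[Lee]
\label{lemma_sweep}
With this notation, let $U = \{u \in V(P) : f(u) > f(v)\}$. Then
$$
\Lambda(P,U \cup \{v\}) - \Lambda(P,U)
=
\cv \cdot \Lambda(P/v,U_{v}) + \dv \cdot \Psi(R_{v}) .
$$
\end{lemma}
\begin{proof}
Let $X$, respectively $Y$, be the sum of $w'_{P}(L)$ over the faces
$L \neq v$ whose lowest, respectively highest, vertex is $v$. By~(P1) these
correspond to the nonempty faces of $P/v$ lying above, respectively below,
the hyperplane $f = f(v)$. Since $w'_{P}(L) = w_{P/v}(L/v)$, we have
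\begin{align*}
X & = \Lambda(P/v,U_{v}) + \bv \cdot \Psi(R_{v}) , &
\Psi(P/v) & = X + Y + \ev \cdot \Psi(R_{v}) .
\end{align*}
When $v$ joins the cap, the new faces inside the cap are those whose lowest
vertex is~$v$. Their total weight is $\bv \Psi(P/v) + \ev X$. The faces
counted by $X$ stop crossing and those counted by $Y$ start crossing, so
by~\eqref{equation_section} the $\cd$-index of the section changes by
$Y - X$. Therefore
\begin{align*}
\Lambda(P,U \cup \{v\}) - \Lambda(P,U)
& = \bv \cdot \Psi(P/v) + \ev \cdot X - \bv \cdot (Y-X) \\
& = (\ev + 2\bv) \cdot X + \bv\ev \cdot \Psi(R_{v}) \\
& = \cv \cdot \Lambda(P/v,U_{v}) + (\cv\bv + \bv\ev) \cdot \Psi(R_{v}) ,
\end{align*}
and the result follows from~\eqref{equation_letters}.
\end{proof}

\begin{proposition}
\label{proposition_caps}
The expressions $\Psi(P)$ and $\Lambda(P,U)$ are $\cd$-polynomials with
nonnegative coefficients. Moreover, the following hold.
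\begin{itemize}
\item[(a)]
If the caps $U \subseteq U'$ both consist of the highest vertices with
respect to the same generic function, then
$$ \Lambda(P,U') \geq \Lambda(P,U)
   + \sum_{v \in U' - U} \dv \cdot \Psi(R_{v}) . $$
\item[(b)]
If the cap $U$ has at least two vertices, then
$\Lambda(P,U) \geq \dv \cdot \Psi(R)$ for some $(n-2)$-dimensional
polytope $R$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$, starting from $\Psi(P) = 1$ for $n = 0$. After
perturbing the hyperplane, any cap $U$ consists of the highest vertices
with respect to a generic function. Begin with the top vertex, for which
$\Lambda$ vanishes, and add the other vertices of $U$ in decreasing order.
By Lemma~\ref{lemma_sweep} and the induction hypothesis, adding $v$
increases $\Lambda$ by a $\cd$-polynomial that is at least
$\dv \Psi(R_{v}) \geq 0$. This proves all the claims about~$\Lambda$. The
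claim about $\Psi(P)$ now follows from Lemma~\ref{lemma_cut}.
\end{proof}

\section{The expansion along a facet}
\label{section_facet}

Let $F$ be a facet of a polytope $P$ of dimension $n \geq 1$. A hyperplane
parallel and close to $F$ separates $V(F)$ from the remaining vertices. Set
\begin{align*}
\mu(P,F) & = \Lambda(P,V(F)) , \\
\lambda(P,F) & = \Lambda(P,V(P) - V(F)) , \\
\sigma(P,F) & = \Psi(S_{V(F)}) .
\end{align*}
For a face $K$ with $\emptyset \leq K < F$, the quotient $F/K$ is a facet
of $P/K$. When $P$ and $F$ are fixed we abbreviate
$\lambda_{K} = \lambda(P/K,F/K)$ and $\sigma_{K} = \sigma(P/K,F/K)$. We
also set $\lambda_{F} = 1$ and $\sigma_{F} = 0$. All of these
$\cd$-polynomials are nonnegative.

\begin{proposition}
\label{proposition_expansion}
The following three identities hold:
\begin{align}
\sigma(P,F)
& = \sum_{\emptyset < M \leq F} \Psi(M) \cdot \lambda_{M} ,
\label{equation_sigma} \\
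\Psi(P)
& = \lambda(P,F)
  + \sum_{\emptyset < M \leq F} \Psi(\Pyr(M)) \cdot \lambda_{M} ,
\label{equation_Psi} \\
\mu(P,F)
& = \sum_{\emptyset < M \leq F} \Gamma(\Psi(M)) \cdot \lambda_{M} .
\label{equation_mu}
\end{align}
\end{proposition}
\begin{proof}
We prove~\eqref{equation_sigma} and~\eqref{equation_Psi} by induction
on~$n$. Sort the faces $L$ that cross $V(F)$ according to the nonempty face
$K = L \cap F$. For $K = F$ the only such face is $P$, and
$w'_{P}(P) = \ev^{\dim F}$. For $K < F$ the quotients $L/K$ are exactly the
nonempty faces of $P/K$ disjoint from $F/K$. By the definition of
$\Lambda$, their total weight in $P/K$ is $\lambda_{K} + \bv \sigma_{K}$.
Hence~\eqref{equation_quotient_weight} and~\eqref{equation_section} give
$$
\sigma(P,F) =
\sum_{\emptyset < K \leq F}
\ev^{\dim K} \cdot (\lambda_{K} + \bv \cdot \sigma_{K}) .
$$
We have $\sigma_{K} = \sum_{K < M \leq F} \Psi(M/K) \lambda_{M}$, by
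induction when $K < F$ and by convention when $K = F$. After this
substitution, $\lambda_{M}$ is multiplied on the left by
$$
\ev^{\dim M} + \sum_{\emptyset < K < M} \ev^{\dim K} \bv \cdot \Psi(M/K)
= \Psi(M) .
$$
This proves~\eqref{equation_sigma}.

Next split the sum~\eqref{equation_first_face} into the faces disjoint
from~$F$, the crossing faces and the faces of $F$. The first two classes
contribute $\lambda(P,F) + \bv \sigma(P,F)$ and $\ev \sigma(P,F)$. Thus
$$
\Psi(P) =
\lambda(P,F) + \av \cdot \sigma(P,F)
+ \sum_{\emptyset < K \leq F} \ev^{\dim K} \bv \cdot \Psi(P/K) .
$$
We have
$\Psi(P/K) = \lambda_{K} + \sum_{K < M \leq F} \Psi(\Pyr(M/K)) \lambda_{M}$,
again by induction when $K < F$ and by convention when $K = F$. Substitute
this and~\eqref{equation_sigma}. The left factor of $\lambda_{M}$ is then
the right-hand side of~\eqref{equation_pyramid_recursion}. This
proves~\eqref{equation_Psi}.

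Finally, Lemma~\ref{lemma_cut} states that
$\mu(P,F) = \Psi(P) - \lambda(P,F) - \cv \sigma(P,F)$. Hence
\eqref{equation_mu} follows from the first two identities and
Proposition~\ref{proposition_pyramid}.
\end{proof}

We record two known consequences; see~\cite{Billera_Ehrenborg}
and~\cite{Ehrenborg_Readdy}, respectively.

\begin{corollary}
\label{corollary_positive}
Every $\cd$-monomial of degree $n$ has a positive coefficient in the
$\cd$-index of an $n$-dimensional polytope.
\end{corollary}
\begin{proof}
The term $M = F$ of~\eqref{equation_Psi} shows that
$\Psi(P) \geq \cv \Psi(F) + \Gamma(\Psi(F))$. A monomial of positive degree
has the form $\cv u$ or $\dv u$, and $\dv u$ occurs in $\Gamma(\cv u)$. The
result follows by induction.
\end{proof}

\begin{corollary}
\label{corollary_prism}
For every polytope $F$ we have
$$ \Psi(\Prism(F)) = \cv \cdot \Psi(F) + 2 \cdot \Gamma(\Psi(F)) . $$
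\end{corollary}
\begin{proof}
Let $P$ be the prism with base $F$. For $\emptyset < K < F$ the quotient
$P/K$ has exactly one vertex outside $F/K$, so $\lambda_{K} = 0$.
By~\eqref{equation_mu} the vertex set of either base is a cap with
$\cd$-index $\Gamma(\Psi(F))$. Now apply Lemma~\ref{lemma_cut}.
\end{proof}

\section{Polytopes with two disjoint facets}
\label{section_disjoint}

We keep the notation $\lambda_{K}$ for the expansion along the facet $F$.

\begin{theorem}
\label{theorem_disjoint}
Let $F$ and $F'$ be disjoint facets of an $n$-dimensional polytope~$P$, and
let $W$ be the set of vertices lying in neither of them. Then there are
$(n-2)$-dimensional polytopes $R_{v}$, one for each $v \in W$, such that
\begin{align*}
\Psi(P) \geq {} &
\cv \cdot \Psi(F) + \Gamma(\Psi(F)) + \Gamma(\Psi(F')) \\
& + \sum_{\emptyset < K < F} \Psi(\Pyr(K)) \cdot \lambda_{K}
  + \sum_{v \in W} \dv \cdot \Psi(R_{v}) .
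\end{align*}
In particular, inequality~\eqref{equation_average} holds.
\end{theorem}
\begin{proof}
Let $y$ and $y'$ be linear functions that are nonnegative on the cone
over~$P$ and vanish there exactly on the cones over $F$ and $F'$,
respectively. Since the two facets are disjoint, $y + y'$ is positive at
every nonzero point of the cone. Replace $P$ by the intersection of the
cone with the hyperplane $y + y' = 1$. This does not change the face
lattice. Now $y = 0$ on $F$, $y = 1$ on $F'$, and $0 < y < 1$ on $W$.

Let $f$ be a small generic perturbation of $y$. The caps $V(F')$ and
$V(F') \cup W = V(P) - V(F)$ both consist of the highest vertices with
respect to $f$. Proposition~\ref{proposition_caps}~(a) yields
$$
\lambda(P,F) \geq \mu(P,F') + \sum_{v \in W} \dv \cdot \Psi(R_{v}) .
$$
Apply~\eqref{equation_mu} to the facet $F'$. Every term is nonnegative, so
keeping only the term $M = F'$ gives
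$\mu(P,F') \geq \Gamma(\Psi(F'))$. Insert these two bounds
into~\eqref{equation_Psi} and rewrite the term $M = F$ using
Proposition~\ref{proposition_pyramid}. This is the stated inequality.

To obtain~\eqref{equation_average}, discard the two sums, average with the
inequality in which $F$ and $F'$ are exchanged, and use
Corollary~\ref{corollary_prism}.
\end{proof}

\section{The $\cd$-index of triangle-free polytopes}
\label{section_triangle_free}

The following lemma makes Theorem~\ref{theorem_disjoint} applicable. The
existence of disjoint facets is due to Blind and Blind~\cite{Blind_Blind}.

\begin{lemma}
\label{lemma_Blind}
Let $F$ be a facet of a triangle-free polytope $P$ of dimension $n \geq 1$.
Let $y \geq 0$ be an affine function on $P$ vanishing exactly on $F$, and
let $u$ minimize $y$ among the vertices outside $F$. Then exactly one edge
joins $u$ to $F$, and some facet containing $u$ is disjoint from $F$.
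\end{lemma}
\begin{proof}
By the choice of $u$, the edges along which $y$ decreases from $u$ are
exactly those joining $u$ to $F$. By~(P1) there is at least one. Suppose
there are at least two. Applying~(P2) to $P/u$, we find two of them lying
in a common $2$-face~$T$. By~(P1) the vertex $u$ is the only maximizer
of~$y$ on $T$, so all other vertices of $T$ lie in $F$. But $T \cap F$ is a
proper face of $T$ and has at most two vertices. Thus $T$ is a triangle, a
contradiction.

The vertex $u$ is the intersection of the facets containing it. Hence one
of these facets, say $F'$, does not contain the edge joining $u$ to $F$.
By~(P1) we have $y \geq y(u) > 0$ on~$F'$.
\end{proof}

Define the {\em excess} of an $n$-dimensional polytope to be
$E(P) = \Psi(P) - \Psi(C_{n})$.

\begin{theorem}
\label{theorem_excess}
For every facet $F$ of a triangle-free polytope $P$ of dimension
$n \geq 1$ we have
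$$ E(P) \geq \cv \cdot E(F) + \Gamma(E(F)) \geq 0 . $$
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_Blind} there is a facet $F'$ disjoint from $F$.
Corollary~\ref{corollary_prism} gives
$\Psi(C_{n}) = \cv \Psi(C_{n-1}) + 2 \Gamma(\Psi(C_{n-1}))$. Subtracting
this from the inequality in Theorem~\ref{theorem_disjoint}, we obtain
\begin{align}
E(P) \geq {} &
\cv \cdot E(F) + \Gamma(E(F)) + \Gamma(E(F'))
\label{equation_excess} \\
& + \sum_{\emptyset < K < F} \Psi(\Pyr(K)) \cdot \lambda_{K}
  + \sum_{v \in W} \dv \cdot \Psi(R_{v}) .
\nonumber
\end{align}
A point has excess $0$, and the facets $F$ and $F'$ are triangle-free. By
induction $E(F)$ and $E(F')$ are nonnegative, and hence so is every term on
the right-hand side.
\end{proof}

This proves the first assertion of Theorem~\ref{theorem_main}. The second
assertion is the next result.

\begin{theorem}
\label{theorem_strict}
Let $P$ be a triangle-free $n$-dimensional polytope that is not a cube.
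Then every $\cd$-monomial of degree $n$ other than $\cv^{n}$ has a positive
coefficient in $E(P)$.
\end{theorem}
\begin{proof}
Necessarily $n \geq 2$. A $p$-gon has excess $(p-4)\dv$, which settles the
case $n = 2$. Let $n \geq 3$ and proceed by induction.

\noindent
Case 1: Some facet $F$ is not a cube. Then $E(F)$ contains every monomial
of degree $n-1$ except $\cv^{n-1}$. A monomial $\cv u \neq \cv^{n}$ occurs
in $\cv E(F)$. A monomial $\dv u$ with $u \neq \cv^{n-2}$ occurs in
$\Gamma(\cv u)$, and $\dv\cv^{n-2}$ occurs in $\Gamma(\dv\cv^{n-3})$. Hence
every monomial beginning with $\dv$ occurs in $\Gamma(E(F))$. The claim
follows from Theorem~\ref{theorem_excess}.

\noindent
Case 2: Every facet is a cube. By~(P3) the polytope $P$ is not simple.

First consider a monomial $\dv u$. Choose disjoint facets $F$ and $F'$ and
make them parallel, as in the proof of Theorem~\ref{theorem_disjoint}.
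Suppose that $W$ is empty. Then Lemma~\ref{lemma_Blind} applies to every
vertex of $F'$, and with the roles exchanged, to every vertex of $F$. Each
vertex of $P$ would lie on $n-1$ edges of its own cube and on exactly one
further edge, so $P$ would be simple. Hence $W$ is nonempty. By
Corollary~\ref{corollary_positive} the monomial $\dv u$ occurs in the last
sum of~\eqref{equation_excess}.

Now consider a monomial $\cv^{j} \dv u$, where $1 \leq j \leq n-2$. A
quotient of a cube by a nonempty proper face is a simplex, so $P/K$ is
simplicial for every nonempty proper face~$K$. Since $P$ is not simple,
some vertex figure of $P$ is not a simplex. By~(P3), a simplicial polytope
of dimension at least $3$ that is not a simplex has a vertex figure that is
not a simplex. Taking vertex figures $j$ times, we find a face $K$ of
dimension $j-1$ such that the simplicial $(n-j)$-dimensional polytope $P/K$
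is not a simplex.

Let $F$ be any facet of $P$ containing $K$. The polytope $P/K$ has at least
$n-j+2$ vertices, and exactly $n-j$ of them lie in $F/K$. By
Proposition~\ref{proposition_caps}~(b) we have
$\lambda_{K} \geq \dv \Psi(R)$ for a polytope $R$ of dimension $n-j-2$. By
Corollary~\ref{corollary_positive} the monomial $\cv^{j} \dv u$ occurs in
$\Psi(\Pyr(K)) \cdot \dv \cdot \Psi(R)$. Inequality~\eqref{equation_excess}
for this facet $F$ completes the proof.
\end{proof}

For $S \subseteq \{0,1,\ldots,n-1\}$, the entry $h_{S}(P)$ of the
{\em flag $h$-vector} is the coefficient in $\Psi(P)$ of the
$\av\bv$-monomial having the letter $\bv$ exactly in the positions of~$S$.

\begin{corollary}
A triangle-free $n$-dimensional polytope $P$ satisfies
$h_{S}(P) \geq h_{S}(C_{n})$ for all $S$. If equality holds for one
nonempty proper subset $S$, then $P$ is a cube.
\end{corollary}
\begin{proof}
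Each $\cd$-monomial expands into $\av\bv$-monomials with nonnegative
coefficients. Every $\av\bv$-monomial other than $\av^{n}$ and $\bv^{n}$
occurs in the expansion of some $\cv^{i}\dv\cv^{n-2-i}$.
\end{proof}

Since $h_{\{j\}}(P) + 1$ is the number of $j$-dimensional faces, the case
of singletons is the theorem of Blind and Blind.

\section{The toric $h$-vector of the polar polytope}
\label{section_toric}

Let $h(Q,x)$ denote the toric $h$-polynomial of a polytope
$Q$~\cite{Stanley_toric}. It is palindromic of degree $\dim Q$, and equals
$(1+x)^{n}$ for the cross-polytope $C_{n}^{*}$. For its relation to the
$\cd$-index, and for the case of oriented matroids, see Bayer and
Ehrenborg~\cite{Bayer_Ehrenborg}. In this section we prove a counterpart of
Theorem~\ref{theorem_disjoint} for this invariant.

Let $Q \subseteq \mathbb{R}^{n}$ contain the origin in its interior, and
let $\Delta$ be the fan over its proper faces. The combinatorial
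intersection cohomology sheaf $\LL$ assigns to each subfan $\Sigma$ a
graded module $\LL(\Sigma)$ over the ring of polynomial functions
on~$\mathbb{R}^{n}$, where linear functions have degree~$1$. Let
$\LL(\Sigma,\partial\Sigma)$ be the submodule of sections vanishing on the
boundary of $\Sigma$. For a graded module $N$, let $[N]$ denote the Hilbert
series, in the variable $x$, of its quotient by the action of the linear
functions. We use the following results; see~\cite{Braden} for an
exposition.
\begin{itemize}
\item[(L1)]
All restriction maps of $\LL$ are surjective, and
$[\LL(\Delta)] = h(Q,x)$~\cite{BBFK,Bressler_Lunts,Karu}.
\item[(L2)]
If $\Sigma$ is the fan over an $(n-1)$-dimensional ball in the boundary
complex of $Q$, then $\LL(\Sigma)$ is a free module and
$[\LL(\Sigma,\partial\Sigma)](x) = x^{n} \cdot [\LL(\Sigma)](1/x)$~\cite{BBFK}.
\item[(L3)]
If $\Sigma_{v}$ is the fan over the closed star of a vertex $v$, then
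$[\LL(\Sigma_{v})] \geq h(Q/v,x)$. This comes from the decomposition of the
restriction of $\LL$ to a star~\cite{Braden_MacPherson,BBFK,Bressler_Lunts}.
\end{itemize}

\begin{theorem}
\label{theorem_toric}
If $F$ and $F'$ are disjoint facets of a polytope $P$, then
$$ h(P^{*},x) \geq h(F^{*},x) + x \cdot h((F')^{*},x) $$
holds coefficientwise. Consequently, every triangle-free $n$-dimensional
polytope $P$ satisfies $h(P^{*},x) \geq (1+x)^{n}$.
\end{theorem}
\begin{proof}
The case $n = 1$ is immediate, so let $n \geq 2$. The two facets correspond
to vertices $v$ and $v'$ of $Q = P^{*}$ that lie in no common facet. Their
vertex figures are $F^{*}$ and $(F')^{*}$. The facets of $Q$ containing
$v'$ form a ball, and the remaining facets form a ball with the same
boundary. Let $\Sigma$ be the fan over the second ball. By~(L1) the
sequence
$$
0 \longrightarrow \LL(\Sigma_{v'},\partial\Sigma_{v'})
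\longrightarrow \LL(\Delta)
\longrightarrow \LL(\Sigma) \longrightarrow 0
$$
is exact, and by~(L2) it splits. Hence
$$
h(Q,x) = [\LL(\Sigma)](x) + x^{n} \cdot [\LL(\Sigma_{v'})](1/x) .
$$
Since $\Sigma_{v} \subseteq \Sigma$, the first summand is at least
$h(Q/v,x)$ by~(L1) and~(L3). The second is at least
$x^{n} \cdot h(Q/v',1/x) = x \cdot h(Q/v',x)$ by~(L3). This proves the first
assertion. The second follows by induction from Lemma~\ref{lemma_Blind}.
\end{proof}

\section{Concluding remarks}
\label{section_concluding}

We have not shown that the cube minimizes the toric $g$-vector among
triangle-free polytopes. Our induction does not carry over, because the
analogue of~\eqref{equation_average} for the toric $g$-vector is false. To
see this, cut off one vertex of the prism over a tetrahedron. The resulting
$4$-dimensional polytope is polar to a stacked polytope. In dimension~$4$
the entry $g_{2}$ is invariant under polarity, so $g_{2} = 0$. However, this
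polytope has a tetrahedron and a triangular prism as disjoint facets, and
the prisms over them have $g_{2} = 0$ and $g_{2} = 1$.

Inequality~\eqref{equation_average} involves two facets. We do not know
whether one facet suffices in the triangle-free case.

\begin{question}
Does $\Psi(P) \geq \Psi(\Prism(F))$ hold for every facet $F$ of a
triangle-free polytope $P$?
\end{question}

Ehrenborg and Karu~\cite{Ehrenborg_Karu} extended the minimality of the
simplex from polytopes to Gorenstein* lattices. Our proof of
Lemma~\ref{lemma_Blind} relies on convexity, so the following question
requires a different argument.

\begin{question}
Does Theorem~\ref{theorem_main} hold for Gorenstein* lattices in which every
element of rank $3$ lies above at least four atoms?
\end{question}

\end{document}
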